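\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Amplitude threshold in 3-D Keller-Segel]{The Couette amplitude needed to suppress blow-up in the 3-D Keller-Segel model in whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the parabolic-parabolic and parabolic-elliptic Keller-Segel models in $\R^3$ with the Couette flow $(Ay,0,0)$. Deng, Shi and Wang proved that a strong flow prevents blow-up for exponentially decaying data, provided in the parabolic-parabolic case that the initial chemical gradient is $O(A^{-1})$. We remove this smallness condition and require no decay of the initial chemical. For densities $n_0\le C_0e^{-|x|/C_*}$ the solution is global as soon as $A\gtrsim C_*C_0^{3/2}$, with a constant that depends only on $\|c_0\|_\infty$. In the parabolic-elliptic case this threshold is optimal up to an absolute constant: below it, some solutions blow up in finite time. In that case we also find the optimal threshold $A\asymp\|n_0\|_1\|n_0\|_\infty^{3/2}$ for integrable data. For both models we obtain Gaussian pointwise bounds, the exact decay rate $A^{-1}t^{-5/2}$ and the asymptotic profile.

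\section{Introduction}

This paper concerns the Keller-Segel model transported by a Couette flow of amplitude $A\ge0$:
\begin{equation}\label{ks}
\begin{cases}
\partial_t n+Ay\partial_x n-\Delta n+\nabla\cdot(n\nabla c)=0,\\
\epsilon\left(\partial_t c+Ay\partial_x c\right)-\Delta c=n-c,\\
n|_{t=0}=n_0,\qquad c|_{t=0}=c_0\ \text{ if }\epsilon=1,
\end{cases}
\qquad X=(x,y,z)\in\R^3 .
\end{equation}
The unknowns are the cell density $n$ and the chemical concentration $c$. The value $\epsilon=1$ gives the parabolic-parabolic model and $\epsilon=0$ the parabolic-elliptic one. Without flow, three-dimensional solutions of arbitrarily small mass can blow up in finite time; see \cite{bi,cce,w}.

Kiselev and Xu \cite{kx} discovered that a strong mixing flow can prevent blow-up. Bedrossian and He \cite{bh} showed that, when $x$ is periodic, a shear flow does so in 2-D, and in 3-D below a critical mass. In the parabolic-parabolic case the flow also steepens the chemical gradient. For this reason He \cite{h} and Zeng, Zhang and Zi \cite{zzz} assumed that the $x$-dependent part of $\nabla c_0$ is bounded by a negative power of $A$. Chen, Cui, Wang and Zhang \cite{ccwz} recently removed this assumption on $\mathbb T\times\R$, for the system coupled with the Navier-Stokes equations, by an energy method.

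In the whole space no mass restriction is needed. This was proved by Deng, Shi and Wang \cite{dsw}, the work closest to ours, for data with
\begin{equation}\label{old}
0\le n_0\le C_0e^{-(|x|+|y|+|z|)/C_*}.
\end{equation}
For $\epsilon=0$ they obtain a global solution for some large $A$. For $\epsilon=1$ they assume in addition that $c_0$ decays in the same way and that $|\nabla c_0|\le C_0^*e^{-(|x|+|y|+|z|)/C_*}$ with $C_0^*\ll1$. Their amplitude then lies in the window $C_0\ll A<C_0/C_0^*$, and they suggest that the smallness of $\nabla c_0$ is intrinsic. A model with fractional diffusion was later treated in \cite{dsww}. For the parabolic-elliptic model in $\R^2$, Chen, Wang and Yang \cite{cwy} gave a sufficient amplitude which grows like the ninth power of an anisotropic Sobolev norm of $n_0$, and they asked for the optimal amplitude. We know of no earlier matching upper and lower bounds for it.

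We show that in $\R^3$ the smallness of $\nabla c_0$ is unnecessary, and we determine the order of the critical amplitude in the parabolic-elliptic case. Throughout,
\[
0\le n_0\in L^\infty(\R^3),\qquad c_0\in W^{1,\infty}(\R^3).
\]
Such data have a unique local solution, whose maximal existence time we call $T_*$ (Proposition \ref{local}). Let $S_\kappa(t)$ be the solution operator of $\partial_tu+Ay\partial_xu=\kappa\Delta u$, let $\G_\kappa(t;X,X')$ be its kernel, and put $S=S_1$. In place of \eqref{old} we use the weaker condition
\begin{equation}\label{ini}
n_0(x,y,z)\le C_0e^{-|x|/C_*},\qquad C_0,C_*>0 .
\end{equation}
The letter $C$ denotes absolute constants, and $\|\cdot\|_p$ is the norm of $L^p(\R^3)$.

\begin{thm}[Parabolic-Parabolic case]\label{pp}
There is an absolute constant $\delta>0$ with the following property. Let $\epsilon=1$ and $K=1+\|c_0\|_\infty$, and suppose that
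\begin{equation}\label{crit}
\sup_{t>0}\ t\,\|S(t)n_0\|_\infty\le\delta K^{-7}.
\end{equation}
Then the solution of \eqref{ks} is global, $\|\nabla c(t)\|_\infty\le5Kt^{-1/2}$, and
\begin{equation}\label{gauss}
0\le n(t,X)\le\Lambda\,\big(S_\kappa(t)n_0\big)(X)\qquad\text{for all }t>0,\ X\in\R^3,
\end{equation}
with $\Lambda=CK^8$ and $\kappa=200K^2$. Condition \eqref{crit} holds in each of the following cases:
\begin{itemize}
\item[(a)] $n_0$ satisfies \eqref{ini} and $A\ge CK^{21/2}C_*C_0^{3/2}$;
\item[(b)] $n_0\in L^{5/2}$ and $A\ge CK^{35/2}\|n_0\|_{5/2}^{5/2}$.
\end{itemize}
\end{thm}

Thus every $n_0\in L^1\cap L^\infty$ and every $c_0\in W^{1,\infty}$ give a global solution for all large $A$. The threshold does not involve $\nabla c_0$ at all.

\begin{thm}[Parabolic-Elliptic case]\label{pe}
Let $\epsilon=0$. The solution of \eqref{ks} is global and satisfies \eqref{gauss} in each of the following cases:
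\begin{itemize}
\item[(a)] $n_0$ satisfies \eqref{ini} and $A\ge10^3C_*C_0^{3/2}$. Here $\Lambda=C(1+C_0)^4$ and $\kappa=8(1+C_0)$, and moreover $n\le2C_0$.
\item[(b)] $n_0\in L^2$ and $A\ge C\|n_0\|_2^2\|n_0\|_\infty^{1/2}$. Here $\Lambda=6$ and $\kappa=2$.
\end{itemize}
\end{thm}

Since $\|n_0\|_2^2\le\|n_0\|_1\|n_0\|_\infty$, case (b) applies whenever $A\ge C\|n_0\|_1\|n_0\|_\infty^{3/2}$. The next theorem shows that both conditions are optimal.

\begin{thm}[Optimality of the amplitude]\label{sharp}
There is an absolute constant $\eta>0$ for which {\rm(i)} and {\rm(ii)} hold.
\begin{itemize}
\item[(i)] Let $\epsilon=0$, $C_0\ge1/\eta$ and $C_*\ge1$. There is an $n_0$ satisfying \eqref{old} whose solution blows up in finite time for every $A\in[0,\eta C_*C_0^{3/2}]$.
\item[(ii)] Let $\epsilon=0$, $N\ge1/\eta$ and $MN^{1/2}\ge1/\eta$. There is an $n_0$ with $\|n_0\|_1=M$ and $\|n_0\|_\infty=N$ whose solution blows up in finite time for every $A\in[0,\eta MN^{3/2}]$.
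\item[(iii)] Let $\epsilon=1$ and $c_0=0$. For each $B\ge1$ there is $\eta_B>0$ such that, if $C_0\ge1/\eta_B$, $C_*\ge1$ and $A\le\eta_BC_*C_0^{3/2}$, then $\sup_{0<t<T_*}t^{1/2}\|\nabla c(t)\|_\infty>B$ for some $n_0$ satisfying \eqref{old}.
\end{itemize}
\end{thm}

\begin{thm}[Large-time behavior]\label{asy}
In the setting of Theorem \ref{pp} or Theorem \ref{pe}, let $A>0$ and $M=\|n_0\|_1<\infty$. Then, for $1\le p\le\infty$,
\[
\|n(t)-M\G_1(t;\cdot,0)\|_p=o\big(\|\G_1(t;\cdot,0)\|_p\big)\qquad\text{as }t\to\infty .
\]
In particular $At^{5/2}\|n(t)\|_\infty\to\sqrt{12}\,(4\pi)^{-3/2}M$.
\end{thm}

\begin{remark}
For $t>1$ the bound for $\|n(t)\|_\infty$ in \cite{dsw} is of order $A^{-1+\theta\gamma}t^{-5/2+\gamma}$. There $\theta>2/3$, with $\gamma>1/3$ if $\epsilon=1$ and $\gamma>0$ if $\epsilon=0$. Estimate \eqref{gauss} gives $\|n(t)\|_\infty\le C\Lambda MA^{-1}t^{-5/2}$, and Theorem \ref{asy} shows that this rate is exact. Inserting \eqref{gauss} in \eqref{c} below gives pointwise bounds for $c$. For $\epsilon=1$ they read $|c(t)|\le e^{-t}S(t)|c_0|+\kappa^{3/2}\Lambda S_\kappa(t)n_0$, without the extra power of $A$ that appears in \cite{dsw}.
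\end{remark}

\begin{remark}
For $\epsilon=1$, Theorem \ref{sharp}(iii) shows only that an amplitude of order $C_*C_0^{3/2}$ is necessary for the estimates of Theorem \ref{pp}. We do not prove finite-time blow-up in that case. Nor do we claim that the powers of $K$ are optimal.
\end{remark}

The threshold comes from comparing two times. Aggregation takes a time of order $1/C_0$. Shear and diffusion spread the cells over a length $At^{3/2}$ in $x$, which reaches $C_*$ at time $(C_*/A)^{2/3}$. The two times agree when $A=C_*C_0^{3/2}$.

Like \cite{dsw}, we use the explicit Green's function of \cite{k,mp}. Like \cite{ccwz}, we separate the contribution of $c_0$ from the rest of $c$. That contribution is a drift of size $Kt^{-1/2}$, uniformly in $A$, and it does not become small as $A\to\infty$. We therefore keep it in the linear operator, and prove a Gaussian bound for this operator that is uniform in $A$ and polynomial in $K$. The proof adapts Davies' method of exponential weights \cite{da}. For $\epsilon=0$ the drift is nonlocal, and we control it either by a barrier depending on $x-Aty$ or by a $TT^*$ argument of the kind used for Strichartz estimates \cite{kt}. The blow-up proof is a variant of the classical second moment method \cite{bi,cce}. We use only the moment in $(y,z)$, whose evolution contains no shear term, and exploit the fact that its interaction kernel is positive definite.

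Section 2 contains the linear estimates. Section 3 proves Theorems \ref{pp}, \ref{pe} and \ref{asy}, and Section 4 proves Theorem \ref{sharp}. Two computations are deferred to the appendix.

\section{Green's functions and computational lemmas}

\subsection{Green's Functions}

Let $R_tX=(x+Aty,y,z)$ and
\[
\Sigma_t=2\int_0^tR_sR_s^T\,ds=\begin{pmatrix}2t+\frac23A^2t^3&At^2&0\\At^2&2t&0\\0&0&2t\end{pmatrix},
\qquad |q|_t^2=q\cdot\Sigma_tq=2\int_0^t|R_s^Tq|^2ds .
\]
Write $\mathcal N_P$ for the centered Gaussian density with covariance matrix $P$. The formula of \cite{k,mp} is
\begin{equation}\label{G}
\G_\kappa(t;X,X')=\mathcal N_{\kappa\Sigma_t}(Z)=\kappa^{-3/2}g_t\,e^{-\rho^2/(2\kappa)},
\end{equation}
where
\[
Z=X-R_tX',\qquad\rho^2=Z\cdot\Sigma_t^{-1}Z,\qquad g_t=(4\pi t)^{-3/2}\Big(1+\frac{A^2t^2}{12}\Big)^{-1/2}.
\]
This kernel has integral one in $X$ and in $X'$.

\begin{lemma}\label{basic}
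Let $t>0$ and $0\le s\le t$.
\begin{itemize}
\item[(i)] $|R_s^Tq|\le(2/t)^{1/2}|q|_t$ for all $q\in\R^3$.
\item[(ii)] $\G_{\kappa'}\le(\kappa/\kappa')^{3/2}\G_\kappa$ if $\kappa'\le\kappa$. Also $|\nabla_X\G_1|,\ |\nabla_{X'}\G_1|\le4t^{-1/2}\G_2$.
\item[(iii)] If $\kappa,\kappa'\ge1$, then $S_{\kappa'}(t-s)S_\kappa(s)f$ is the convolution of $S(t)f$ with a probability measure. In particular its $L^\infty$ norm is at most $\|S(t)f\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $p(s)=R_s^Tq$ is affine, so
\[
\int_0^t|p|^2ds=\frac t3\big(|p(0)|^2+p(0)\cdot p(t)+|p(t)|^2\big)\ge\frac t4\max_{[0,t]}|p|^2 .
\]

(ii) The first bound is immediate from \eqref{G}. Let $q=\Sigma_t^{-1}Z$, so that $|q|_t=\rho$. Then $\nabla_X\G_1=-q\G_1$ and $\nabla_{X'}\G_1=R_t^Tq\,\G_1$. By (i), both have length at most $(2/t)^{1/2}\rho\,\G_1=4t^{-1/2}\rho e^{-\rho^2/4}\G_2$. Finally $\rho e^{-\rho^2/4}\le1$.

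(iii) The composition has kernel $\mathcal N_P(X-R_tX')$, where
\[
P=\kappa'\Sigma_{t-s}+\kappa R_{t-s}\Sigma_sR_{t-s}^T\ge\Sigma_{t-s}+R_{t-s}\Sigma_sR_{t-s}^T=\Sigma_t .
\]
The required measure is the centered Gaussian measure with covariance $P-\Sigma_t$.
\end{proof}

For a bounded density $m(t,X)$, the chemical that it produces is
\begin{equation}\label{c}
c[m](t)=\begin{cases}
e^{-t}S(t)c_0+\displaystyle\int_0^te^{-(t-s)}S(t-s)m(s)\,ds,&\epsilon=1,\\[2mm]
E*m(t),&\epsilon=0.
\end{cases}
\end{equation}
Here $E(X)=e^{-|X|}/(4\pi|X|)$, so that
\begin{equation}\label{E}
\nabla E=-\frac{w(|X|)X}{4\pi|X|^3},\qquad w(r)=(1+r)e^{-r}\le1,\qquad\|\nabla E\|_1=2 .
\end{equation}
For $\epsilon=1$, Lemma \ref{basic}(ii) gives
\begin{equation}\label{gradc}
|\nabla c[m](t)|\le e^{-t}|\nabla S(t)c_0|+4\int_0^te^{-(t-s)}(t-s)^{-1/2}S_2(t-s)|m(s)|\,ds .
\end{equation}
Letting the derivative fall either on $c_0$ or on the kernel, we also get
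\begin{equation}\label{gradc0}
\|\nabla S(t)c_0\|_\infty\le\min\big\{(1+At)\|\nabla c_0\|_\infty,\ 4t^{-1/2}\|c_0\|_\infty\big\}.
\end{equation}

\subsection{Computational Lemmas: Green's Function with a Drift}

For a bounded measurable vector field $b$ on $(0,T)\times\R^3$, set
\[
\mathcal L_bu=\partial_tu+Ay\partial_xu-\Delta u+\nabla\cdot(bu).
\]
In the variables $(x-Aty,y,z)$ this is a uniformly parabolic operator in divergence form, with bounded coefficients on $(0,T)$. We use the following classical facts \cite{ar}. The operator has a fundamental solution $\Gamma_b(t,X;s,X')\ge0$. It satisfies the Chapman-Kolmogorov identity and a Gaussian upper bound, with constants depending on $A$, $T$ and $\sup|b|$. For bounded $u(0)$ and $F$, the equation $\mathcal L_bu=F$ has a unique bounded weak solution, given by Duhamel's formula with kernel $\Gamma_b$.

In particular $u\ge0$ if $u(0)\ge0$ and $F\ge0$, and $\int\Gamma_b\,dX=1$. The Gaussian bound allows us to test the equation for $\Gamma_b$ against functions of exponential growth. A bounded solution of $\mathcal L_bu=0$ also satisfies
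\begin{equation}\label{duh}
u(t,X)=S(t-s)u(s)(X)+\int_s^t\!\!\int\nabla_{X'}\G_1(t-\sigma;X,X')\cdot(bu)(\sigma,X')\,dX'd\sigma .
\end{equation}
The point of the next two lemmas is that their constants do not depend on $A$, $T$ or $\sup|b|$.

\begin{lemma}[Small drift]\label{small}
Suppose that $\int_s^{t'}(t'-\sigma)^{-1/2}\|b(\sigma)\|_\infty d\sigma\le\frac18$ for all $t'\in(s,t]$. Then $\Gamma_b(t,X;s,X')\le6\,\G_2(t-s;X,X')$.
\end{lemma}

\begin{proof}
Let $u$ solve $\mathcal L_bu=0$ with bounded $u(s)=f\ge0$. By \eqref{duh} and Lemma \ref{basic}(ii), for $t'\in(s,t]$,
\[
u(t')\le3S_2(t'-s)f+4\int_s^{t'}(t'-\sigma)^{-1/2}\|b(\sigma)\|_\infty S_2(t'-\sigma)u(\sigma)\,d\sigma .
\]
Iterate this $k$ times and use the semigroup property of $S_2$. The result is
\[
u(t)\le3\sum_{j<k}2^{-j}S_2(t-s)f+2^{-k}\sup u .
\]
Letting $k\to\infty$ gives $u(t)\le6S_2(t-s)f$. Since $f$ is arbitrary, the lemma follows.
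\end{proof}

\begin{lemma}[Large critical drift]\label{large}
There is an absolute constant $C_1$ such that, if $B\ge1$ and $\|b(s)\|_\infty\le Bs^{-1/2}$ on $(0,t)$, then
\[
\Gamma_b(t,X;0,X')\le C_1B^8\,\G_{8B^2}(t;X,X').
\]
\end{lemma}

\begin{proof}
Let $h=t/(512B^2)$ and fix $q\in\R^3$. We estimate separately on $(t-h,t)$ and on $(0,t-h)$.

On $(t-h,t)$ we have $\|b\|_\infty\le B(2/t)^{1/2}$, and $2h^{1/2}B(2/t)^{1/2}=1/8$. Hence Lemma \ref{small} applies there. For any vector $V$ we have $q\cdot V\le|q|_h^2+\frac14V\cdot\Sigma_h^{-1}V$. Taking $V=X-R_hX''$ in \eqref{G}, we obtain
\begin{equation}\label{last}
\Gamma_b(t,X;t-h,X'')\le6g_h\exp\big(|q|_h^2-q\cdot X+q\cdot R_hX''\big).
\end{equation}

On $(0,t-h)$ put $p(s)=R_{t-s}^Tq$ and
\[
H(s)=\int e^{p(s)\cdot X''}\Gamma_b(s,X'';0,X')\,dX'',\qquad H(0)=e^{q\cdot R_tX'} .
\]
The weight is constant along the Couette flow. Testing the equation against it gives
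\[
H'(s)\le\big(|p(s)|^2+Bs^{-1/2}|p(s)|\big)H(s).
\]
Now $\int_0^{t-h}|p|^2ds=\frac12(|q|_t^2-|q|_h^2)$. By Lemma \ref{basic}(i), $\int_0^tBs^{-1/2}|p|\,ds\le3B|q|_t$. Therefore
\begin{equation}\label{first}
H(t-h)\le\exp\Big(q\cdot R_tX'+\tfrac12\big(|q|_t^2-|q|_h^2\big)+3B|q|_t\Big).
\end{equation}

Combine \eqref{last} and \eqref{first} through the Chapman-Kolmogorov identity, and use $|q|_h\le|q|_t$. With $Z$ and $\rho$ as in \eqref{G},
\[
\Gamma_b(t,X;0,X')\le6g_h\exp\big(-q\cdot Z+|q|_t^2+3B|q|_t\big).
\]
Choose $q=\Sigma_t^{-1}Z/(8B^2)$ and write $v=\rho/B$. The exponent is at most
\[
-\frac{v^2}8+\frac{v^2}{64}+\frac{3v}8\le\frac34-\frac{v^2}{16}.
\]
Also $g_h\le(t/h)^{5/2}g_t=CB^5g_t$. Hence $\Gamma_b\le CB^5g_te^{-\rho^2/(16B^2)}$, which is the claim by \eqref{G}.
\end{proof}

\subsection{Computational Lemmas: Tools for the Parabolic-Elliptic Case}

The following two lemmas are proved in the appendix. We write $Y=(y,z)$.

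\begin{lemma}\label{str}
Let $A>0$ and $0\le f\in L^2\cap L^\infty$. Then, for all $t>0$,
\[
\int_0^t(t-s)^{-1/2}\int_0^\infty\tau^{-1/2}\|e^{\tau\Delta}S(s)f\|_\infty\,d\tau\,ds\le C\big(A^{-1}\|f\|_2^2\|f\|_\infty^{1/2}\big)^{2/5}.
\]
\end{lemma}

\begin{lemma}\label{pos}
If $0\le f\in L^\infty$ is supported in a cube of side $\ell$, then
\[
\iint\frac{|Y-Y'|^2}{|X-X'|^3}f(X)f(X')\,dXdX'\ge\frac{\|f\|_1^2}{3\pi\ell}.
\]
\end{lemma}

\section{Global existence, pointwise structure and large-time behavior}

\subsection{Local well-posedness and continuation}

For a bounded function $m$ on $(0,T)\times\R^3$, the field $b=\nabla c[m]$ is bounded by \eqref{E}--\eqref{gradc0}. Let $\Phi(m)$ be the bounded solution of $\mathcal L_bu=0$ with $u(0)=n_0$. By a solution of \eqref{ks} on $(0,T)$ we mean a pair $(n,c[n])$ with $n$ bounded and $n=\Phi(n)$. By interior parabolic regularity, such a solution is classical for $t>0$.

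\begin{pro}\label{local}
{\rm(i)} There is a unique solution on a maximal interval $[0,T_*)$. It is non-negative and conserves mass. If $T_*<\infty$, then $\limsup_{t\uparrow T_*}\|n(t)\|_\infty=\infty$.

{\rm(ii)} Let $\bar n\ge0$ be bounded on $(0,T)\times\R^3$, and suppose that $\Phi(m)\le\bar n$ whenever $0\le m\le\bar n$. Then $T_*\ge T$ and $n\le\bar n$ on $(0,T)$.
\end{pro}

\begin{proof}
Let $u_i=\Phi(m_i)$ for $i=1,2$. By \eqref{E}, \eqref{gradc} and \eqref{duh},
\[
\|(u_1-u_2)(t)\|_\infty\le C'\int_0^t(t-s)^{-1/2}\Big(\|(u_1-u_2)(s)\|_\infty+\sup_{\sigma\le s}\|(m_1-m_2)(\sigma)\|_\infty\Big)ds .
\]
Here $C'$ depends only on $A$, $T$, $c_0$ and bounds for $m_i$ and $u_i$. In the norm $\sup_te^{-\lambda t}\|\cdot\|_\infty$, convolution in time with $t^{-1/2}$ has operator norm at most $(\pi/\lambda)^{1/2}$. Taking $\lambda$ large gives uniqueness. It also shows that, under the hypothesis of (ii), $\Phi$ is a contraction of the complete set $\{0\le m\le\bar n\}$. This proves (ii).

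By Lemma \ref{small}, the hypothesis of (ii) holds for $\bar n=6\|n_0\|_\infty$ and some $T>0$ that depends only on $A$ and on bounds for $\|n_0\|_\infty$ and $\|\nabla c_0\|_\infty$. This gives local existence. If $n$ stays bounded up to a finite time, then $c$ stays bounded in $W^{1,\infty}$, and the solution can be continued. Positivity and conservation of mass follow from the properties of $\Gamma_b$.
\end{proof}

\subsection{Proof of Theorem \ref{pp}: Parabolic-Parabolic Case}

Set
\[
B=5K,\qquad\Lambda=C_1B^8,\qquad\kappa=8B^2,\qquad\delta=(8\cdot5^8C_1)^{-1},
\]
and take $\bar n(t)=\Lambda S_\kappa(t)n_0$. Let $0\le m\le\bar n$. By Lemma \ref{basic}(iii), $\|S_2(t-s)m(s)\|_\infty\le\Lambda\|S(t)n_0\|_\infty$ for $s\le t$. Hence \eqref{gradc} and \eqref{gradc0} give
\begin{equation}\label{drift}
\|\nabla c[m](t)\|_\infty\le4Ke^{-t}t^{-1/2}+8\Lambda\min\{1,t^{1/2}\}\|S(t)n_0\|_\infty .
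\end{equation}
By \eqref{crit}, the last term is at most $8\Lambda\delta K^{-7}t^{-1/2}=Kt^{-1/2}$. Thus $\|\nabla c[m](t)\|_\infty\le Bt^{-1/2}$, and Lemma \ref{large} gives $\Phi(m)\le\bar n$. Proposition \ref{local}(ii), applied for every $T$, yields global existence and both estimates.

It remains to verify \eqref{crit} in the two cases. As a probability density in $X'$, the kernel $\G_1(t;X,X')$ has a Gaussian $x'$-marginal of variance $2t+\frac23A^2t^3$. So \eqref{ini} implies
\[
\|S(t)n_0\|_\infty\le C_0\min\Big\{1,\frac{CC_*}{At^{3/2}}\Big\}\le\frac{CC_0}t\Big(\frac{C_*}A\Big)^{2/3}.
\]
This gives (a). H\"older's inequality gives
\[
\|S(t)n_0\|_\infty\le g_t^{2/5}\|n_0\|_{5/2}\le Ct^{-1}A^{-2/5}\|n_0\|_{5/2},
\]
and (b) follows.\qed

\subsection{Proof of Theorem \ref{pe}: Parabolic-Elliptic Case}

\noindent\textbf{Case (a).} Let $\xi=x-Aty$ and $\nu(t)=|\nabla\xi|^2=1+A^2t^2$. Define
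\[
\ell(t)^2=16C_*^2+10\int_0^t\nu\,ds,\qquad\omega(t)=\Big(\frac{4C_*}{\ell(t)}\Big)^{4/5},\qquad a(t)=\frac{C_0\,\omega(t)}{1-4C_0\int_0^t\omega\,ds}.
\]
Since $\ell^2\ge\frac{10}3A^2t^3$ and $A\ge10^3C_*C_0^{3/2}$, we have
\begin{equation}\label{om}
\omega(t)\le\min\big\{1,(50C_0t)^{-6/5}\big\},\qquad4C_0\int_0^\infty\omega\,ds\le\frac{24}{50}<\frac12 .
\end{equation}
So $a$ is defined for all $t\ge0$, and $a\le2C_0\omega$. Moreover
\begin{equation}\label{ode}
\frac{\ell'}\ell=\frac{5\nu}{\ell^2},\qquad\frac{a'}a=-\frac{4\nu}{\ell^2}+4a .
\end{equation}
Our barrier is
\[
\bar n(t,X)=a(t)\,\mathrm{sech}^4\zeta,\qquad\zeta=\xi/\ell(t).
\]
Because $\mathrm{sech}\,\zeta\ge e^{-|\zeta|}$, assumption \eqref{ini} gives $n_0\le\bar n(0)$.

Let $0\le m\le\bar n$ and $b=\nabla E*m$. Then $\nabla\cdot b=E*m-m$ is bounded, and $\nabla\cdot b\ge-a$. Let $e=\nabla\xi/|\nabla\xi|$. By \eqref{E}, for every $r\ne0$ the integral of $|e\cdot\nabla E|$ over the plane $\{e\cdot X=r\}$ is at most
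\[
\int_{\R^2}\frac{|r|\,dV}{4\pi(r^2+|V|^2)^{3/2}}=\frac12 .
\]
The barrier is constant on these planes, and $\int_\R\mathrm{sech}^4=4/3$. Hence
\[
|b\cdot\nabla\xi|\le\frac12\int_\R\bar n\,d\xi=\frac23a\ell .
\]
Using $(\partial_t+Ay\partial_x)\xi=0$ and then \eqref{ode}, we find
\begin{align*}
\frac{\mathcal L_b\bar n}{\bar n}
&=\frac{a'}a+4\frac{\ell'}\ell\zeta\tanh\zeta-\frac\nu{\ell^2}\big(20\tanh^2\zeta-4\big)-\frac{4\tanh\zeta}\ell\,b\cdot\nabla\xi+\nabla\cdot b\\
&\ge4a+\frac{20\nu}{\ell^2}\big(\zeta\tanh\zeta-\tanh^2\zeta\big)-\frac83a-a\ \ge\ 0 .
\end{align*}
Thus $\Phi(m)\le\bar n$. By Proposition \ref{local}(ii), the solution is global and $n\le2C_0\omega(t)\le2C_0$. Finally, \eqref{E} and \eqref{om} give
\[
\|\nabla c(t)\|_\infty\le4C_0\omega(t)\le4C_0(50C_0t)^{-1/2}\le C_0^{1/2}t^{-1/2}.
\]
Lemma \ref{large} with $B=(1+C_0)^{1/2}$ now yields \eqref{gauss}.

\medskip
\noindent\textbf{Case (b).} Take $\bar n(t)=6S_2(t)n_0$. Let $0\le m\le\bar n$ and $b=\nabla E*m$. We have
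\[
|\nabla E(X)|\le\frac1{4\pi|X|^2}=C\int_0^\infty\tau^{-1/2}\mathcal N_{2\tau\Id}(X)\,d\tau .
\]
Together with Lemma \ref{basic}(iii), this gives
\[
\|b(s)\|_\infty\le C\int_0^\infty\tau^{-1/2}\|e^{\tau\Delta}S(s)n_0\|_\infty\,d\tau .
\]
If the constant in (b) is large enough, Lemma \ref{str} shows that $\int_0^t(t-s)^{-1/2}\|b(s)\|_\infty ds\le1/8$ for all $t$. Then $\Phi(m)\le\bar n$ by Lemma \ref{small}, and Proposition \ref{local}(ii) completes the proof.\qed

\subsection{Proof of Theorem \ref{asy}: Large-Time Behavior}

The norm $\|\G_1(t;\cdot,0)\|_p$ is a constant multiple of $g_t^{1-1/p}$. By interpolation it suffices to treat $p=1$ and $p=\infty$.

We have $\|S(t)n_0\|_\infty\le Mg_t$. By \eqref{drift} if $\epsilon=1$, and by \eqref{E} and \eqref{gauss} if $\epsilon=0$,
\[
\beta(T):=\sup_{s\ge T}s^{1/2}\|\nabla c(s)\|_\infty\to0\qquad\text{as }T\to\infty .
\]
For $t>T$, formula \eqref{duh} gives
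\[
|n(t)-S(t-T)n(T)|\le4\beta(T)\int_T^t(t-s)^{-1/2}s^{-1/2}S_2(t-s)n(s)\,ds .
\]
The right side is at most $4\pi\beta(T)M$ in $L^1$. By \eqref{gauss} and Lemma \ref{basic}(iii), it is at most $4\pi\beta(T)\Lambda Mg_t$ in $L^\infty$.

Now fix $T$, and let $D_t=\mathrm{diag}(At^{3/2},t^{1/2},t^{1/2})$. As $t\to\infty$, the matrix $D_t^{-1}\Sigma_{t-T}D_t^{-1}$ tends to a positive definite matrix $P$ independent of $T$, and $D_t^{-1}R_{t-T}X'\to0$ for each $X'$. By dominated convergence, both functions
\[
\det D_t\,\big(S(t-T)n(T)\big)(D_t\,\cdot\,)\qquad\text{and}\qquad M\det D_t\,\G_1(t;D_t\,\cdot\,,0)
\]
converge to $M\mathcal N_P$ in $L^1\cap L^\infty$. Hence $S(t-T)n(T)-M\G_1(t;\cdot,0)$ is $o(1)$ in $L^1$ and $o(g_t)$ in $L^\infty$. Letting $t\to\infty$ and then $T\to\infty$ proves the theorem.\qed

\section{Optimality of the amplitude}

\subsection{Proof of Theorem \ref{sharp}: Parabolic-Elliptic Case}

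We show that a thin tube of cells parallel to the flow collapses before the shear can dilute it.

\begin{pro}\label{blow}
There is an absolute constant $\mu>0$ with the following property. Let $\epsilon=0$ and $0<r\le\min\{1,L\}$. Let $n_0$ be supported in $\{|x|\le L,\ |Y|\le r\}$ and have mass $M=\mu L$. If $Ar^3\le L$, then $T_*\le r^2/4$.
\end{pro}

\begin{proof}
Suppose that $T_*>r^2/4$. Set
\[
I(t)=\int|Y|^2n\,dX,\qquad J(t)=\int x^2n\,dX .
\]
These are finite by the Gaussian bound for $\Gamma_b$. Test the equation against $|Y|^2$ and $x^2$, and symmetrize the interaction term using \eqref{E}. This gives
\begin{align}
I'&=4M-\frac1{4\pi}\iint\frac{|Y-Y'|^2}{|X-X'|^3}\,w(|X-X'|)\,n(X)n(X')\,dXdX',\label{I}\\
J'&\le2M+2A\int xy\,n\,dX\le2M+2A\sqrt{IJ}.\label{J}
\end{align}
In \eqref{J} we dropped the interaction term, which is non-positive.

We have $I(0)\le Mr^2$. Let $T_1\le r^2/4$ be the largest time such that $I\le2Mr^2$ on $[0,T_1]$. By \eqref{J}, the function $W=(J/M+L^2)^{1/2}$ satisfies $W'\le1/L+\sqrt2Ar$ on this interval. Hence
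\[
W\le\sqrt2L+\frac{r^2}{4L}+\frac{\sqrt2Ar^3}4\le3L,\qquad\text{so that}\qquad J\le8ML^2 .
\]
By Chebyshev's inequality, the box $\{|x|\le6L,\ |y|\le3r,\ |z|\le3r\}$ carries mass at least $M/2$ at each time in $[0,T_1]$.

Let $\ell=\min\{1,L\}\ge r$. The box is covered by at most $468L/\ell$ disjoint cubes of side $\ell$. Let $m_j$ be the mass of $n(t)$ in the $j$-th cube. If $X$ and $X'$ lie in the same cube, then $w(|X-X'|)\ge w(\sqrt3)>1/3$. The integrand in \eqref{I} is non-negative, so we may keep only such pairs. Lemma \ref{pos} and the Cauchy-Schwarz inequality then give
\[
I'\le4M-\frac1{36\pi^2\ell}\sum_jm_j^2\le4M-\frac{c_1M^2}L=(4-c_1\mu)M,
\]
with an absolute constant $c_1>0$. Choose $\mu=9/c_1$, so that $I'\le-5M$ on $[0,T_1]$. Then $I$ decreases, and therefore $T_1=r^2/4$. But this gives $I(T_1)\le Mr^2-\frac54Mr^2<0$, which is impossible.
\end{proof}

For part (i) of Theorem \ref{sharp}, take
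\[
L=C_*,\qquad r^2=\frac{e^3\mu}{2\pi C_0},\qquad n_0=e^{-3}C_0\mathbf 1_{\{|x|\le L,\,|Y|\le r\}} .
\]
The mass is $\mu L$. If $\eta$ is small, then $r\le1\le L$, so \eqref{old} holds. Also $Ar^3\le L$ for all $A\le\eta C_*C_0^{3/2}$. Hence Proposition \ref{blow} applies.

For part (ii), take
\[
L=\frac M\mu,\qquad r^2=\frac\mu{2\pi N},\qquad n_0=N\mathbf 1_{\{|x|\le L,\,|Y|\le r\}} .
\]
The mass is $M$. If $\eta$ is small, the three conditions $N\ge1/\eta$, $MN^{1/2}\ge1/\eta$ and $A\le\eta MN^{3/2}$ imply $r\le1$, $r\le L$ and $Ar^3\le L$ respectively. Again Proposition \ref{blow} applies.\qed

\subsection{Proof of Theorem \ref{sharp}: Parabolic-Parabolic Case}

Below, $C_B$ denotes constants that depend only on $B$. Let $\Theta\ge1$ be a constant to be chosen, and set $\eta_B=\Theta^{-3/2}$ and $T=\Theta/C_0$. The hypotheses of (iii) give $T\le1\le C_*$ and $AT^{3/2}\le C_*$. Define
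\[
\varrho(X)=\max\Big\{\frac{|x|}{C_*},\frac{|y|}{\sqrt T},\frac{|z|}{\sqrt T}\Big\},\qquad Q=\{\varrho\le1\},\qquad n_0=e^{-3}C_0\mathbf 1_Q .
\]
Then \eqref{old} holds, and the mass $M$ satisfies $MT=e^{-3}\Theta|Q|$.

Suppose that $\|\nabla c(t)\|_\infty\le Bt^{-1/2}$ on $(0,T_*)$. By Lemma \ref{large}, $n\le C_BS_\kappa(t)n_0$ with $\kappa=8B^2$, and so $T_*=\infty$. By \eqref{gradc} and Lemma \ref{basic}(ii),
\[
|\nabla c(T)|\le C_B\sqrt T\,S_\kappa(T)n_0 .
\]
We have $\varrho(R_TX')\le2$ for $X'\in Q$, and the diagonal entries of $\Sigma_T$ are at most $3C_*^2$, $2T$ and $2T$. Hence $\int\varrho^2S_\kappa(T)n_0\,dX\le C_BM$.

On the other hand, $\int c(T)\,dX=(1-e^{-T})M\ge MT/2$. Integrate by parts in $y$, and split the integral at $\varrho=\lambda$:
\[
\frac{MT}2\le\int|y|\,|\partial_yc(T)|\,dX\le B\lambda^4|Q|+\frac{C_BMT}\lambda .
\]
With $\lambda=4C_B$ this gives $\Theta\le4e^3B\lambda^4$. The right side depends only on $B$, so a larger choice of $\Theta$ gives a contradiction.\qed

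\section{Appendix}

\begin{proof}[Proof of Lemma \ref{str}]
Fix $t>0$ and put
\[
V(\tau)=\int_0^t(t-s)^{-1/2}\|e^{\tau\Delta}S(s)f\|_\infty\,ds .
\]
Clearly $V(\tau)\le2t^{1/2}\|f\|_\infty$. We claim that also
\begin{equation}\label{V}
V(\tau)\le CA^{-1/2}\tau^{-5/8}t^{-1/8}\|f\|_2 .
\end{equation}
For each $s$, choose a point $X_s$ at which $e^{\tau\Delta}S(s)f$ is at least half its supremum. Choosing from a countable dense set makes $s\mapsto X_s$ measurable. The value at $X_s$ is $\langle k_s,f\rangle$, where $k_s(X')=\mathcal N_{2\tau\Id+\Sigma_s}(X_s-R_sX')$. The function $k_s$ is a Gaussian probability density with covariance $P_s=R_{-s}(2\tau\Id+\Sigma_s)R_{-s}^T$. Hence
\[
\langle k_s,k_{s'}\rangle\le\det(P_s+P_{s'})^{-1/2}.
\]
For $s'<s$, the matrix $R_s(P_s+P_{s'})R_s^T$ dominates both
\[
2\tau\Id+\Sigma_s\qquad\text{and}\qquad2\tau\big(\Id+R_{s-s'}R_{s-s'}^T\big).
\]
The determinants of these two matrices are at least $\tau^2A^2s^3$ and $\tau^3A^2(s-s')^2$ respectively. Since $\det R_s=1$, their geometric mean gives
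\[
\langle k_s,k_{s'}\rangle\le A^{-1}\tau^{-5/4}s^{-3/4}(s-s')^{-1/2}.
\]
By the Cauchy-Schwarz inequality,
\[
V(\tau)^2\le4\|f\|_2^2\,\Big\|\int_0^t\frac{k_s\,ds}{(t-s)^{1/2}}\Big\|_2^2
\le\frac{8\|f\|_2^2}{A\tau^{5/4}}\int_0^t\!\!\int_0^s\frac{ds'\,ds}{(t-s)^{1/2}(t-s')^{1/2}s^{3/4}(s-s')^{1/2}} .
\]
Because $(t-s')^{-1/2}\le(t-s)^{-1/4}(s-s')^{-1/4}$, the double integral is at most
\[
4\int_0^t(t-s)^{-3/4}s^{-1/2}\,ds=Ct^{-1/4}.
\]
This proves \eqref{V}. Splitting the $\tau$-integral at $\tau=\lambda/t$, we obtain
\[
\int_0^\infty\tau^{-1/2}V(\tau)\,d\tau\le4\lambda^{1/2}\|f\|_\infty+C\lambda^{-1/8}A^{-1/2}\|f\|_2 .
\]
The choice $\lambda^{5/8}=A^{-1/2}\|f\|_2/\|f\|_\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pos}]
We have $|Y|^2/|X|^3=\partial_x^2|X|$. With the convention $\hat f(k)=\int e^{-ik\cdot X}f\,dX$, this kernel has Fourier transform $8\pi k_1^2/|k|^4\ge0$. The kernel and its transform both belong to $L^1+L^\infty$. So Plancherel's formula extends from Schwartz functions to $f\in L^1\cap L^2$, and the double integral equals
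\[
\frac1{\pi^2}\int\frac{k_1^2}{|k|^4}|\hat f(k)|^2\,dk .
\]
Center the cube at the origin. For $|k|\le1/\ell$ we have $|k\cdot X|\le\sqrt3/2<\pi/3$ on the cube, and therefore $|\hat f(k)|\ge\frac12\|f\|_1$. Since $\int_{|k|\le1/\ell}k_1^2|k|^{-4}\,dk=4\pi/(3\ell)$, the lemma follows.
\end{proof}

\end{document}
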